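\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fractional Brownian scaling limit for a random walk\\ on a long-range exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a random walk on $\Z$ that drifts to the right on the particles and to the left on the holes of a symmetric exclusion process with density $\frac12$ and jump rates of order $|x|^{-1-a}$. For $1<a<\frac32$ we prove that the walk is superdiffusive and converges to fractional Brownian motion with Hurst index $1-\frac1{2a}$. The parameters are held fixed: we need the drift to be weak or the environment to be fast, and we do not need ellipticity. To leading order, the walk is a positive multiple of the occupation time of the origin. We also prove that this description fails for $a\ge\frac32$.
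\end{abstract}

\section{Introduction}

\subsection{Background}

The basic example of a \emph{random walk in dynamic random environment} (RWDRE) is the $(\alpha,\beta)$-model. An interacting particle system evolves on $\Z$. On a particle the walk jumps right at rate $\alpha$ and left at rate $\beta$, while on a hole the two rates are interchanged. Avena, den Hollander and Redig~\cite{AHR} proved a law of large numbers (LLN) for cone-mixing environments. Den Hollander, dos Santos and Sidoravicius~\cite{HSS} extended it to non-elliptic walks, and pointed out that the exclusion process mixes too slowly for this approach.

Slowly mixing environments have since become the main concern of the subject. Blondel, Hil\'ario and Teixeira~\cite{BHT} proved a LLN under polynomial mixing. For conservative systems we refer to Huveneers and Simenhaus~\cite{HS}, Hil\'ario, Kious and Teixeira~\cite{HKT}, Conchon-Kerjan, Kious and Rodriguez~\cite{CKR}, and Conchon-Kerjan and Palaniappan~\cite{CP}. The central limit theorems in this line of work concern walks that outrun the environment. Such a walk keeps meeting new particles, and therefore regenerates.

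\subsection{Normal vs.\ anomalous fluctuations}

At zero speed the walk meets the same particles again and again, and this is where slow mixing should change its behavior. Anomalous fluctuations were conjectured by Avena and Thomann~\cite{AT}; see also Huveneers~\cite{Hu} and the open problems in \cite[Section 1.2]{CKR}. The closest rigorous result is due to Jara and Menezes~\cite{JM}. They obtain a non-Brownian Gaussian limit, driven by the occupation time of the exclusion process, when the environment is \emph{accelerated with the scaling parameter}. For a tracer in a Gaussian field, Fannjiang and Komorowski~\cite{FK} obtain fractional Brownian motion, again in a limit of vanishing coupling.

In the present paper the parameters are \emph{fixed} and only time tends to infinity. We determine the scaling limit of the $(\alpha,\beta)$-model at zero speed on a long-range symmetric exclusion process. We know of no earlier power-law anomalous scaling limit at fixed parameters for a walk driven by a reversible conservative particle system. The result has two limitations. It requires one combination of the parameters to be small, and it does not cover nearest-neighbor exclusion, where we show that the answer cannot have the same form.

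\subsection{Outline}

Section~\ref{sec:mot} explains the mechanism informally. Section~\ref{sec:model} defines the model, and Section~\ref{sec:res} states the two theorems. Section~\ref{sec:prep} collects estimates on the environment. The theorems are proved in Sections~\ref{sec:pf1} and~\ref{sec:pf2}. Section~\ref{sec:open} lists open cases.

\section{Motivation}\label{sec:mot}

\subsection{The threshold $\frac32$}

In time $t$ a particle travels a distance $t^{1/a}$. On this scale the density fluctuates by $t^{-1/(2a)}$. If the walk responds linearly to the density, then it moves by $t^H$, where $H=1-\frac1{2a}$. This is superdiffusive when $a>1$. It is much smaller than $t^{1/a}$ precisely when $a<\frac32$. In the window $1<a<\frac32$ the walk should therefore feel the same slow fluctuations as an observer who stays at the origin.

\subsection{Comparison of scales}

We cannot simply replace the position of the walk by the origin. The walk is correlated with the fast fluctuations, and this may alter its response to the slow ones by a constant factor. We call the resulting response coefficient the \emph{mobility}. We have no formula for it, and no invariant measure for the environment seen from the walk.

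Instead, we cut time into blocks and show that the \emph{mean} displacement in a block hardly depends on the starting point. This turns the walk into a martingale plus an additive functional of the environment alone. Only the linear part of that functional survives on the next scale. The errors are polynomially small, so the step can be iterated and the mobilities converge.

Scale-by-scale comparisons of RWDRE appear, in other forms, in Bricmont and Kupiainen~\cite{BK} and in \cite{CKR}. Our use of the order-preserving coupling follows \cite{BHT,HKT}.

\section{Model setting}\label{sec:model}

\subsection{The environment}

Fix $a\in(1,2)$ and $\nu\ge1$, and put
\[
H:=1-\frac1{2a},\qquad \ell(t):=(\nu t)^{1/a}.
\]
The environment $\xi_t\in\{-1,1\}^\Z$ takes the value $1$ on particles and $-1$ on holes. It is built by \emph{stirring}: the contents of each pair $\{x,y\}$ are exchanged at rate $\nu|x-y|^{-1-a}$. We call these moving contents \emph{labels}, and we name each label by its position at time $0$.

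The product measure $Q_F$ with mean $F$ is reversible. We write $\PP_F$ for the stationary law, with time running over $\mathbb R$, and $\PP:=\PP_0$. Norms refer to $F=0$ unless stated otherwise. The semigroup is $P_t$, and $\theta_x$ is the shift in space.

The displacement of a label is a random walk $S_t$ with kernel $p_t$ and characteristic function $e^{-\nu t\psi(k)}$, where $\psi(k)\asymp|k|^a$ on $[-\pi,\pi]$. Hence, for $\nu t\geq1$,
\begin{equation}\label{hk}
\sup_y p_t(y)\le\frac C{\ell(t)},\qquad \sup_{u\le t}\EE|S_u|\le C\ell(t),\qquad
\|p_t(y+\cdot)-p_t\|^2_{\ell^2(\Z)}\le\frac{C|y|}{\ell(t)^2}.
\end{equation}
The centered occupation time of the origin is $O_t:=\int_0^t\xi_u(0)\,du$. Bernardin, Gon\c calves and Sethuraman~\cite{BGS} proved that under $\PP$, in law and uniformly on compact sets,
\begin{equation}\label{occ}
(n^{-H}O_{nt})_{t\ge0}\Longrightarrow \Sigma B^H,\qquad \Sigma^2:=\lim_{t\to\infty}t^{-2H}\EE O_t^2\in(0,\infty).
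\end{equation}
Here $B^H$ is standard fractional Brownian motion with Hurst index $H$.

\subsection{The walk}

Let $\alpha>\beta\ge0$, normalized by $\alpha+\beta=1$, and put
\[
\eps:=\alpha-\beta\in(0,1],\qquad \lambda:=\eps\,\nu^{-1/(2a)}.
\]
Each site carries a rate-one Poisson process with independent marks $U$, uniform on $[-1,1]$. At a marked point $(x,t)$ we draw an arrow, pointing right if $U\le\eps\xi_t(x)$ and left otherwise. A walk follows the arrows. The walk started at $(0,0)$ is $W$, and $W_t^*:=\max_{u\le t}|W_u|$. A walk \emph{confined} to an interval ignores the arrows that point out of it. The environment and the marks up to time $t$ generate $\cF_t$.

We will use the following properties.
\begin{itemize}
\item[(W1)] \textbf{(Order)} Walks preserve their order. So do walks confined to $[l,r]$ and $[l',r']$, provided that $l\le l'$, $r\le r'$ and the first walk starts weakly to the left of the second.
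\item[(W2)] \textbf{(Symmetry)} The map $(x,\xi,U)\mapsto(-x,-\xi,-U)$ preserves $\PP$ and reverses displacements.
\item[(W3)] \textbf{(Single clock)} One walk has the same joint law with the environment as if it were driven by a single rate-one clock with i.i.d.\ marks. In particular, the number $\cN_t$ of arrows it meets up to time $t$ is Poisson$(t)$.
\item[(W4)] \textbf{(Weak drift)} Given the environment, the law of $W$ on $[0,t]$ is within total variation distance $(e^{\eps^2t}-1)^{1/2}$ of simple random walk.
\item[(W5)] \textbf{(Fast environment)} For fixed $t$ and $\nu\to\infty$, the $\PP_F$-law of $W$ on $[0,t]$ approaches that of a rate-one walk with i.i.d.\ steps $\pm1$ of mean $\eps F$. This holds in total variation, uniformly in $\eps$ and $F$.
\end{itemize}
The first three are immediate. For (W4), compute the second moment of the likelihood ratio. For (W5), condition on the $n$ jump times. By \eqref{hk}, with probability tending to $1$ no label is in $[-n,n]$ at two of these times, and then each step reads a new label.

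\section{Main results}\label{sec:res}

\begin{theorem}\label{thm1}
Let $1<a<\frac32$. There exist $\lambda_0,\delta>0$, depending only on $a$, with the following property. If $\lambda\le\lambda_0$, then there exist $\mu\in(0,\infty)$ and $C<\infty$ such that
\begin{equation}\label{main}
\|W_t-\mu O_t\|_2\le Ct^{H-\delta},\qquad t\ge1.
\end{equation}
Moreover, under $\PP$, in law and uniformly on compact sets,
\begin{equation}\label{fclt}
(n^{-H}W_{nt})_{t\ge0}\Longrightarrow\mu\Sigma B^H.
\end{equation}
Finally, $\mu/\eps\to1$ as $\lambda\to0$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\frac32\le a<2$. For all $\eps$, $\nu$ and every $\mu\ne0$,
\[
\liminf_{t\to\infty}t^{-H}\|W_t-\mu O_t\|_2>0.
\]
\end{theorem}

\noindent\textbf{Remark 1:} Theorem~\ref{thm1} applies to every $\nu\ge1$ when the drift is weak enough. It applies to every $\alpha>\beta$ when the environment is fast enough, including the non-elliptic case $\beta=0$.

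\medskip\noindent\textbf{Remark 2:} By \eqref{main}, $\EE W_t^2\sim\mu^2\Sigma^2t^{2H}$, whereas the expected quenched variance is $O(t^{2H-2\delta})$. Thus the rescaled path is asymptotically determined by the environment.

\section{Preparation}\label{sec:prep}

From here until Section~\ref{sec:pf2} we take $a<\frac32$. Constants $c,C$ depend only on $a$, and $C_r$ also depends on $r\in[2,\infty)$. They are uniform in $\eps$, $\nu$ and $|F|\le\frac12$.

\subsection{Local functions}

The functions $\prod_{y\in A}(\xi(y)-F)/\sqrt{1-F^2}$, with $A$ finite, form an orthonormal basis of $L^2(Q_F)$. We write $\hat f(A)$ for the coefficients of $f$, $f_n$ for its part of degree $|A|=n$, and $f_{\ge n}:=\sum_{k\geq n}f_k$. The semigroup acts on $\hat f$ by the symmetric kernel of the stirred set $A_t$, so it preserves degrees. For $F=0$ we have Bonami's inequality~\cite{Bo}:
\begin{equation}\label{bon}
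\|f_n\|_r\le(r-1)^{n/2}\|f_n\|_2.
\end{equation}
Call $f$ \emph{$N$-local} if it is an average of functions that are bounded by $1$ and depend on at most $N$ coordinates each. The coordinates may vary from one function to another. A product of two $N$-local functions is $2N$-local.

\begin{lemma}\label{loc}
Let $f$ be $N$-local, $\nu t\ge1$, and $\varrho_t:=\sup_{|V|\le N}\PP(S_{2t}\in V)$. With norms in $L^2(Q_F)$, for all $n\ge1$ and $x\in\Z$,
\begin{align}
\|P_tf_{\ge n}\|_2^2&\le\varrho_t^n,\label{dec}\\
\|(P_tf)\circ\theta_x-P_tf\|_2^2&\le\frac{Cn|x|^a}{\nu t}+4\varrho_t^n.\label{shift}
\end{align}
Also $\varrho_t\le CN/\ell(t)$, and $\varrho_t\le1-c\nu tN^{-a}$ if $\nu t\le N^a$.
\end{lemma}

\begin{proof}
By convexity we may assume that $f$ depends on a set $V$ with $|V|\le N$. Liggett's correlation inequality \cite[Proposition VIII.1.7]{Li} gives
\[
\PP(A_{2t}\subset V)\le\prod_{y\in A}\PP(y+S_{2t}\in V)\le\varrho_t^{|A|}.
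\]
Since the kernel is symmetric, it follows that $\|P_tf_k\|_2^2=\langle f_k,P_{2t}f_k\rangle\le\varrho_t^k\|f_k\|_2^2$. This proves \eqref{dec}.

For \eqref{shift}, take $x>0$, and let $\nabla_{y,z}g$ be the change in $g$ when $y$ and $z$ are exchanged. We pass from $A$ to $A+x$ by moving the points one at a time, starting with the rightmost. Each point moves to a vacant site. An intermediate set, together with the point about to move, determines $A$. By Cauchy--Schwarz, for $g$ of degree at most $n$,
\[
\|g\circ\theta_x-g\|_2^2\le n\sum_y\|\nabla_{y,y+x}g\|_2^2.
\]
Writing a transposition as a product of three, we get
\[
\|\nabla_{y,y+x}g\|_2\le2\|\nabla_{y,z}g\|_2+\|\nabla_{z,y+x}g\|_2.
\]
Square, average over $z\in(y+x,y+2x]$, and sum over $y$. All exchanges on the right have rate at least $\nu(2x)^{-1-a}$. Hence $\sum_y\|\nabla_{y,y+x}g\|_2^2\le Cx^a\mathcal E(g)/\nu$, where $\mathcal E$ is the Dirichlet form. Apply this to $g=P_t(f-f_{\ge n})$, for which $\mathcal E(g)\le1/t$ by the spectral theorem, and use \eqref{dec} for the remaining degrees.

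The first bound on $\varrho_t$ follows from \eqref{hk}. For the second, a jump of length in $[8N,16N]$ occurs with probability at least $c\nu tN^{-a}$. Given everything else, the first such jump takes any particular value with probability at most $1/(2N)$. So on this event $S_{2t}\notin V$ with probability at least $\frac12$.
\end{proof}

\subsection{Labels that visit an interval}

\begin{lemma}\label{lab}
Let $t\ge1$ and $\Lambda\le\ell(t)$. Let $V$ be the set of labels that visit $[-\Lambda,\Lambda]$ during $[0,t]$. Then
\[
\EE\sum_{y\in V}|y|\le C\ell(t)^2,\qquad \PP\big(|V|>Ck\ell(t)\big)\le2^{-k},\quad k\in\mathbb N.
\]
\end{lemma}

\begin{proof}
The strong Markov property and \eqref{hk} give $\PP(y\in V)\le2\PP(|y+S_t|\le C\ell(t))$. Summing over $y$, we obtain the first claim, as well as $\EE|V|\le C\ell(t)$. New labels enter the interval one at a time. After any stopping time, the number still to come is conditionally dominated by a copy of $|V|$. It therefore exceeds $2\EE|V|$ with probability at most $\frac12$. Iterating gives the second claim.
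\end{proof}

\subsection{Sums of dependent variables}

The next estimate is standard; compare Peligrad, Utev and Wu~\cite{PUW}.

\begin{lemma}\label{sum}
Let $(\cG_j)_{j\in\Z}$ be a filtration and let $\Gamma_j$ be $\cG_{j+1}$-measurable. Suppose that $\|\Gamma_j\|_r\le A$ and $\|\EE[\Gamma_j\mid\cG_{j-l}]\|_r\le Al^{-\vartheta}$ for $1\le l\le2J$, where $\vartheta\in\{\frac1{2a},\frac1a\}$. Then
\[
\Big\|\sum_{j=0}^{J-1}\Gamma_j\Big\|_r\le C_rA\,J^{\max(1/2,\,1-\vartheta)}.
\]
\end{lemma}

\begin{proof}
Telescope $\Gamma_j$ along its conditional expectations at lags $1,2,4,\dots,2^K$, where $J\le2^K<2J$. The differences between lags $2^k$ and $2^{k+1}$ are martingale differences along each residue class of $j$ modulo $2^k$. By Burkholder's inequality their sum has norm at most $C_rA\sqrt J\,2^{k(1/2-\vartheta)}$. In the same way, the terms $\Gamma_j-\EE[\Gamma_j\mid\cG_{j-1}]$ contribute $C_rA\sqrt J$. The terms at lag $2^K$ contribute $AJ^{1-\vartheta}$.
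\end{proof}

By \eqref{hk} and \eqref{bon}, $\|\EE[\xi_t(0)\mid\cF_0]\|_r\le C_r\ell(t)^{-1/2}$. Applying the lemma to the increments of $O$ over intervals of length $1/\nu$, we get
\begin{equation}\label{Obd}
\|O_t\|_r\le C_r\,t/\sqrt{\ell(t)}=C_r\nu^{-1/(2a)}t^H.
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{sec:pf1}

\subsection{Notation}

Choose the exponents
\[
\kappa:=\frac{3-2a}8,\quad\zeta:=\frac\kappa{100},\quad\delta:=\frac{\zeta(H-\frac12)}2,\quad\eta:=\frac\delta{50},\quad\gamma:=\frac{\zeta\eta}{10},\quad q:=\frac{100}\gamma.
\]
Note that $aH=1-4\kappa$. Put
\[
b(t):=t^\eta(\sqrt t+\lambda t^H),\qquad\Lambda(t):=\lceil t^\gamma b(t)\rceil,\qquad I(t):=\min\{\eps^2t,\ell(t)\}.
\]
Below, ``large'' means larger than a constant depending only on $a$. For large $t$ we have $\Lambda(t)\le\ell(t)$. Since $\lambda t^H\sqrt{\ell(t)}=\eps t$, we also have
\begin{equation}\label{LI}
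\Lambda(t)\sqrt{I(t)}\le C\eps\,t^{1+\eta+\gamma}.
\end{equation}
We will prove by induction the bound
\begin{equation*}
\|W_t^*\|_q\le b(t).\tag{$\mathrm B_t$}
\end{equation*}
It implies $\PP(W_t^*\ge\Lambda(t))\le t^{-100}$.

Let $Y^t$ be the position at time $t$ of the walk started at $(0,0)$ and confined to $[-\Lambda(t),\Lambda(t)]$. By (W2), $\EE Y^t=0$. The \emph{mobility on scale $t$} is
\[
\mu_t:=\frac1t\sum_y\EE[Y^t\xi_0(y)].
\]

\subsection{Changing the density}

Put $F_*(t):=c_0\min\{1,I(t)^{-1/2}\}$, where $c_0\le\frac14$ is a small constant.

\begin{lemma}\label{tilt}
For $t$ large and $0<F\le F_*(t)$,
\begin{gather}
\PP_F(W_t^*\ge\Lambda(t))\le C\,\PP(W_t^*\ge\Lambda(t))^{1/2},\label{ac}\\
|\mu_t|\le\frac{C\Lambda(t)\sqrt{I(t)}}t,\qquad
\Big|\frac{\EE_FY^t}{Ft}-\mu_t\Big|\le\frac{CF}{F_*(t)}\,\frac{\Lambda(t)\sqrt{I(t)}}t.\label{lin}
\end{gather}
\end{lemma}

\begin{proof}
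Use (W3) for the confined walk. Let $\cG$ be generated by the stirring and by the times and directions of the arrows it meets. With $V$ as in Lemma~\ref{lab}, the density of $\PP_F$ on $\cG$ is
\[
\cL_F=\EE\Big[\prod_{y\in V}(1+F\xi_0(y))\,\Big|\,\cG\Big].
\]
We use this formula also for complex $F$ with $|F|\le2F_*(t)$. It gives $\EE\cL_F=1$ and
\begin{equation}\label{L1}
\EE|\cL_F|^2\le\EE(1+|F|^2)^{|V|}.
\end{equation}

For a second bound, condition on the stirring and the times, and reveal the directions one by one. Each arrow reads one label, so the label values remain conditionally independent. If their current conditional means are $u_y$, then the current density is $\prod_y(1+Fu_y)$. An arrow with direction $e=\pm1$, read from a label with mean $u$, multiplies it by
\[
\frac{1+e\eps u_F}{1+e\eps u},\qquad u_F:=\frac{u+F}{1+Fu}.
\]
This factor has conditional mean $1$. Its conditional variance is $\eps^2|u_F-u|^2/(1-\eps^2u^2)\le4\eps^2|F|^2$. (If $\eps|u|=1$, then the factor is $1$.) Averaging over $\cN_t$, we get
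\begin{equation}\label{L2}
\EE|\cL_F|^2\le\exp(4\eps^2|F|^2t).
\end{equation}

For $c_0$ small, \eqref{L1}, \eqref{L2} and Lemma~\ref{lab} yield $\EE|\cL_F-1|^2\le C|F|^2I(t)\le C$. Now \eqref{ac} follows from Cauchy--Schwarz, since the free and confined walks agree until they reach distance $\Lambda(t)$. The function $F\mapsto\EE[Y^t\cL_F]$ is analytic on the disc, vanishes at $0$, and has derivative $t\mu_t$ there. Its modulus is at most $C\Lambda(t)\sqrt{I(t)}F_*(t)$. Cauchy's estimates give \eqref{lin}.
\end{proof}

\subsection{First key proposition: the starting point}

Fix a large block length $\tau$, and abbreviate
\[
\Lambda:=\Lambda(\tau),\quad R:=\tau^{3\zeta}\Lambda,\quad s:=\tau^{1-\kappa},\quad w:=\lceil\tau^{-\kappa/2}\Lambda\rceil,
\]
\[
N:=\lceil\tau^\gamma\ell(\tau)\rceil,\qquad L:=\lceil\tau^{4\gamma}\rceil.
\]
Then $\Lambda(s)\le w\le\Lambda$. Let $Y_{t,t'}(x)$ be the displacement during $(t,t']$ of the walk started at $(x,t)$ and confined to $[x-\Lambda,x+\Lambda]$. Define
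\[
m(\xi):=\EE[Y_{0,\tau}(0)\mid\xi_0=\xi],\qquad D(\xi):=\max_{|x|\le R}|m(\theta_x\xi)-m(\xi)|.
\]

Consider any variable, bounded by $1$, that is determined by the marks and the environment in $[-\Lambda,\Lambda]\times[0,\tau]$. Given the stirring and the marks, it depends on $\xi_0$ only through the labels in the set $V$ of Lemma~\ref{lab}. Its conditional expectation given $\xi_0$ is therefore $N$-local, up to a uniform error $Ce^{-c\tau^\gamma}$. Such errors affect none of the polynomial bounds below, and we omit them.

Let $f$ be a linear combination of at most $\tau$ functions that are $2N$-local, with bounded coefficients. Then
\begin{equation}\label{hyp}
\|P_{L\tau}f\|_r\le C_r(\|f\|_2+\tau^{-50}).
\end{equation}
Indeed, here $\varrho_{L\tau}\le\tau^{-\gamma}$. By \eqref{bon}, the degrees below $200/\gamma$ contribute at most $C_r\|f\|_2$. By \eqref{bon} and \eqref{dec}, the other degrees contribute at most $C_r\tau^{-50}$.

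\begin{proposition}\label{rough}
Suppose that $\PP_F(W_s^*\ge\Lambda(s))\le s^{-10}$. Then $\EE_FD(\xi_0)\le C\Lambda\tau^{-\kappa/2}$. If $F=0$, then also $\|P_{L\tau}D\|_r\le C_r\Lambda\tau^{-\kappa/5}$.
\end{proposition}

\begin{proof}
Let $m'(\xi):=\EE[Y_{s,\tau}(0)\mid\xi_0=\xi]$ and $u(\xi):=\PP(W_s^*\ge w\mid\xi_0=\xi)$. Take $z\in w\Z$ and $x\in[z,z+w]$. Suppose that the walks from $z$ and $z+w$ move less than $w$ during $[0,s]$. Then (W1), applied at times $0$ and $s$, gives
\[
Y_{s,\tau}(z-w)-2w\le Y_{0,\tau}(x)\le Y_{s,\tau}(z+2w)+2w.
\]
Each inequality uses only one of these two walks, and can fail by at most $2\Lambda$. Taking conditional expectations, we obtain $D\le4w+6\Lambda\sqrt G$, where
\[
G:=\sum_{z\in w\Z,\ |z|\le R+3w}\Big(\Lambda^{-2}(m'\circ\theta_z-m')^2+u\circ\theta_z\Big).
\]
This sum has at most $C\tau^{\kappa/2+3\zeta}$ terms.

By the Markov property, $m'/\Lambda=P_sf$ with $f$ being $N$-local. Apply \eqref{shift} with $n=\lceil\tau^{\kappa+4\gamma}\rceil$. Since $\varrho_s\le1-c\tau^{-\kappa-a\gamma}$, the term $\varrho_s^n$ is negligible. Since $|z|^a\le\tau^{1-4\kappa+6\zeta}$, the other term is at most $C\tau^{-2\kappa+7\zeta}$. Also $\EE_Fu\le s^{-10}$. Hence
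\[
\EE_FG\le C\tau^{-3\kappa/2+10\zeta}\le C\tau^{-\kappa},
\]
which proves the first claim.

As $G\le C\tau^{\kappa/2+3\zeta}$, we also have $\|G\|_2^2\le C\tau^{-\kappa+13\zeta}\le C\tau^{-4\kappa/5}$. Expanding the squares shows that \eqref{hyp} applies to $G$. The second claim now follows from $P_{L\tau}D\le4w+6\Lambda(P_{L\tau}G)^{1/2}$.
\end{proof}

\subsection{Second key proposition: passing to the next scale}

Concatenate confined blocks by setting
\[
Z_0:=0,\qquad Z_{j+1}:=Z_j+Y_{j\tau,(j+1)\tau}(Z_j).
\]
For $j\le\tau^{3\zeta}$ we have $|Z_j|\le R$.

\begin{proposition}\label{step}
Assume $(\mathrm B_s)$. Then, for $1\le J\le\tau^{3\zeta}$ and all $r\ge2$,
\[
\|Z_J-\mu_\tau O_{J\tau}\|_r\le C_r\tau^{2\gamma}\Lambda\sqrt J.
\]
\end{proposition}

\begin{proof}
Write $Z_J-\mu_\tau O_{J\tau}$ as the sum over $j<J$ of the three terms
\[
Z_{j+1}-Z_j-m(\theta_{Z_j}\xi_{j\tau}),\qquad m(\theta_{Z_j}\xi_{j\tau})-m(\xi_{j\tau}),
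\]
\[
\Gamma_j:=m(\xi_{j\tau})-\mu_\tau(O_{(j+1)\tau}-O_{j\tau}).
\]

\noindent\underline{First term}: These are martingale differences bounded by $2\Lambda$. They contribute at most $C_r\Lambda\sqrt J$.

\medskip\noindent\underline{Second term}: Its modulus is at most $D(\xi_{j\tau})\le2\Lambda$. By Proposition~\ref{rough}, the conditional expectations of $D(\xi_{j\tau})$ given $\cF_{(j-L)\tau}$ contribute at most $C_rJ\Lambda\tau^{-\kappa/5}\le C_r\Lambda$. What remains splits into $L$ martingales with bounded differences, which together contribute at most $C_r\Lambda\sqrt{JL}$.

\medskip\noindent\underline{Third term}: By \eqref{lin}, $\tau|\mu_\tau|\le C\Lambda\sqrt{\ell(\tau)}$. So $\|\Gamma_j\|_r\le C_r\Lambda$ by \eqref{Obd}. The conditional expectation of $\Gamma_j$ given $\cF_{(j-l)\tau}$ is $P_{l\tau}g(\xi_{(j-l)\tau})$, where
\[
g(\xi):=m(\xi)-\mu_\tau\sum_y\xi(y)\int_0^\tau p_t(y)\,dt.
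\]
We claim that
\begin{equation}\label{fast}
\|P_{l\tau}g\|_r\le C_r\tau^\gamma\Lambda\,l^{-1/a},\qquad 1\le l\le2J.
\end{equation}

The function $g$ has mean zero. Its degree-one coefficients $k(y)$ satisfy $\sum_yk(y)=0$, by the definition of $\mu_\tau$. Given the stirring and the marks, the degree-one coefficients of $Y^\tau$ are supported on $V$ and have $\ell^2$-norm at most $\Lambda$. Hence, by Cauchy--Schwarz, Lemma~\ref{lab} and \eqref{hk},
\[
\sum_y|k(y)||y|^{1/2}\le\Lambda\,\EE\Big(\sum_{y\in V}|y|\Big)^{1/2}+C\tau|\mu_\tau|\sqrt{\ell(\tau)}\le C\Lambda\ell(\tau).
\]
It follows that
\[
\|P_{l\tau}g_1\|_2\le\sum_y|k(y)|\,\|p_{l\tau}(y+\cdot)-p_{l\tau}\|_{\ell^2(\Z)}\le C\Lambda\frac{\ell(\tau)}{\ell(l\tau)}=C\Lambda l^{-1/a},
\]
and \eqref{bon} gives the same bound in $L^r$.

In degrees $n\ge2$, $g$ agrees with $m$. Put $\varrho:=\varrho_{l\tau}\le C\tau^\gamma l^{-1/a}$. If $r\varrho\le\frac14$, then by \eqref{bon} and \eqref{dec} these degrees contribute at most $\Lambda\sum_{n\ge2}(r\varrho)^{n/2}\le C_r\Lambda\varrho$. Otherwise \eqref{fast} already follows from $\|g\|_r\le C_r\Lambda$. This proves \eqref{fast}.

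Since $1/a>\frac12$, Lemma~\ref{sum} gives $\|\sum_{j<J}\Gamma_j\|_r\le C_r\tau^\gamma\Lambda\sqrt J$.
\end{proof}

\subsection{Bounding the displacement}

\begin{proposition}\label{apriori}
There exist $T_0$ and $\lambda_1>0$, depending only on $a$, such that $(\mathrm B_T)$ holds for all $T\ge T_0$ whenever $\lambda\le\lambda_1$.
\end{proposition}

\begin{proof}
\underline{Induction step}: Let $T$ be large, $M:=\lceil T^\zeta\rceil$ and $\tau:=T/M$. Then $\tau^\zeta\le M\le\tau^{3\zeta}$. We deduce $(\mathrm B_T)$ from $(\mathrm B_s)$ and $(\mathrm B_\tau)$.

Let $W_j^*(x)$ be the maximal displacement during $[j\tau,(j+1)\tau]$ of the unconfined walk started at $(x,j\tau)$. Put
\[
e_j:=\max_{|x|\le T^2}W_j^*(x)1_{\{W_j^*(x)\ge\Lambda\}},\qquad E:=\sum_{j<M}e_j.
\]
Split $E$ into residue classes modulo $L+1$. To each class apply the Rosenthal inequality for nonnegative adapted sequences~\cite{Bu}. This gives
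\[
\|E\|_q\le CL\Big(M\big\|\EE[e_0\mid\cF_{-L\tau}]\big\|_q+M^{1/q}\|e_0\|_q\Big).
\]
By $(\mathrm B_\tau)$, the last term in the bracket is at most $(3MT^2)^{1/q}b(\tau)\le\Lambda$.

For the first term, let $u_1(\xi):=\PP(W_\tau^*\ge\Lambda\mid\xi_0=\xi)$. This function is $N$-local, and $\|u_1\|_2\le\tau^{-50}$. By (W3),
\[
\EE[e_0\mid\cF_{-L\tau}]\le\sum_{|x|\le T^2}\Big(2\tau\,(P_{L\tau}u_1)(\theta_x\xi_{-L\tau})+\EE[\cN_\tau;\,\cN_\tau>2\tau]\Big).
\]
By \eqref{hyp}, the first term in the bracket is thus at most $1$. We conclude that
\begin{equation}\label{Ebd}
\|E\|_q\le CL\Lambda.
\end{equation}

Next, start a copy of the chain $Z$ from every point $(x,i\tau)$ with $|x|\le T^2$ and $0\le i<M$. Let $B$ be the largest displacement of any of these chains up to time $T$, and put
\[
B_0:=\tau^{3\gamma}\big(\Lambda\sqrt M+|\mu_\tau|\nu^{-1/(2a)}T^H\big).
\]
Proposition~\ref{step} and \eqref{Obd} hold for every $r$. So Markov's inequality and a union bound give $\PP(B>B_0)\le\tau^{-10q}$.

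Suppose that $\cN_T\le T^2$. Along any run of blocks with $e_j=0$, the walk $W$ agrees with one of the chains. At most $E/\Lambda$ blocks have $e_j>0$. Therefore
\[
W_T^*\le(1+E/\Lambda)B+E+\Lambda.
\]
On $\{B>B_0\}\cup\{\cN_T>T^2\}$ we use $W_T^*\le\cN_T$, which contributes at most $1$ to the $L^q$-norm. Combining this with \eqref{Ebd}, \eqref{lin} and \eqref{LI}, we arrive at
\[
\|W_T^*\|_q\le CLB_0\le C\tau^{\eta+8\gamma}(\sqrt T+\lambda T^H).
\]
Since $M^\eta\ge\tau^{10\gamma}$, this is at most $b(T)$ for $T\ge T_1$. Here $T_1$ depends only on $a$.

\medskip\noindent\underline{Initial scales}: Choose $T_0$ so large that simple random walk satisfies $(\mathrm B_t)$ with right-hand side $\frac12t^{1/2+\eta}$ for all $t\ge T_0$. Increase $T_1$ so that $s\geq T_0$ whenever $T\ge T_1$. If $\lambda$ is small, then $\eps$ is small or $\nu$ is large. By (W4), (W5) and $W_t^*\le\cN_t$, the bound $(\mathrm B_t)$ then holds for all $t\in[T_0,T_1]$. The induction step extends it to all $t\ge T_0$.
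\end{proof}

\subsection{Convergence of the mobility}

Let $\tau_*$ be a large constant, and define
\[
\tau_0:=\max\{\tau_*,\eps^{-2/(1+2\zeta)}\},\qquad\tau_{k+1}:=\lceil\tau_k^\zeta\rceil\tau_k.
\]

\begin{proposition}\label{mob}
If $\lambda$ is small enough, depending on $a$ and $\tau_*$, then $\mu:=\lim_k\mu_{\tau_k}$ exists and
\[
|\mu-\mu_{\tau_k}|\le C\eps\tau_k^{-\kappa/5},\qquad|\mu-\eps|\le C\eps\tau_*^{-\zeta/4}.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{apriori} and \eqref{ac}, for $t$ large and $0\le F\le F_*(t)$,
\begin{equation}\label{tail}
\PP_F(W_t^*\ge\Lambda(t))\le Ct^{-50}.
\end{equation}
For $t\ge\tau_0$ we have $t^{-1/2}\le\eps t^\zeta$. Together with \eqref{LI} and $\lambda\le\eps$, this gives
\begin{equation}\label{K}
\frac{\Lambda(t)}{tF_*(t)}\le C\eps t^{2\zeta}.
\end{equation}

\noindent\underline{Consecutive scales}: Let $\tau=\tau_k$, $T=\tau_{k+1}=M\tau$, and $F:=\tau^{-\kappa/4}F_*(T)$. Since $F_*$ is nonincreasing, \eqref{tail} applies at times $s$, $\tau$ and $T$. By the Markov property, stationarity of $\PP_F$ and Proposition~\ref{rough},
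\[
|\EE_FZ_M-M\EE_FY^\tau|\le M\EE_FD(\xi_0)\le CM\Lambda\tau^{-\kappa/2}.
\]
We have $Z_M=W_T=Y^T$ unless one of two events occurs. Either $W_T^*\ge\Lambda(T)$, or $W_j^*(x)\ge\Lambda$ for some $j<M$ and $|x|\le\Lambda(T)$. Hence $|\EE_FZ_M-\EE_FY^T|\le\tau^{-10}$ by \eqref{tail}.

Divide by $FT$, and apply \eqref{lin} and \eqref{LI} on both scales. Using $F_*(T)\ge F_*(\tau)/\sqrt M$ and \eqref{K}, we obtain
\[
|\mu_T-\mu_\tau|\le C\eps\tau^{-\kappa/4+\zeta}+C\tau^{-\kappa/4}\sqrt M\frac{\Lambda}{\tau F_*(\tau)}\le C\eps\tau^{-\kappa/5}.
\]
Summing over the scales proves the first claim.

\medskip\noindent\underline{The first scale}: Let $\tau=\tau_0$ and $F:=\tau^{-\zeta/2}F_*(\tau)$. We claim that
\begin{equation}\label{init}
\EE_FW_\tau=\eps F\tau\big(1+O(\tau^{-\zeta/2})\big).
\end{equation}
If $\tau>\tau_*$, then $\eps\sqrt\tau=\tau^{-\zeta}$ and $F=c_0\tau^{-\zeta/2}$. In this case (W4) gives
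\[
\EE_FW_\tau=\eps\int_0^\tau\EE_F[\xi_t(W_t)]\,dt=\eps\tau\big(F+O(\tau^{-\zeta})\big).
\]
If $\tau=\tau_*$, then $\eps$ and $F$ are bounded below in terms of $\tau_*$. Small $\lambda$ then forces $\nu$ to be large, and \eqref{init} follows from (W5).

By \eqref{tail}, $\EE_F|W_\tau-Y^\tau|\le\tau^{-10}$. So \eqref{init}, \eqref{lin} and \eqref{LI} give $|\mu_{\tau_0}-\eps|\le C\eps\tau_0^{-\zeta/4}$. This proves the second claim.
\end{proof}

\subsection{Conclusion}

Fix $\tau_*$ so large that $C\tau_*^{-\zeta/4}\le\frac12$, and take $\lambda_0\le\lambda_1$ as required by Proposition~\ref{mob}. Then $\mu\ge\eps/2>0$. In the rest of this section, constants may also depend on $\eps$ and $\nu$.

For $T$ large, choose $k$ such that $\tau_k^{1+\zeta}\le T<\tau_{k+1}^{1+\zeta}$. Put $\tau:=\tau_k$ and $J:=\lfloor T/\tau\rfloor$, so that $\frac12\tau^\zeta\le J\le\tau^{3\zeta}$. Outside an event of probability at most $\tau^{-90}$, we have $\cN_T\le T^2$ and $W_j^*(x)<\Lambda$ for all $j\le J$ and $|x|\le T^2$. Hence $\|W_T-Z_J\|_2\le C\Lambda$. Also $|\mu_\tau|\,\|O_T-O_{J\tau}\|_2\le C\Lambda$. Propositions~\ref{step} and~\ref{mob} now give
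\begin{align*}
\|W_T-\mu O_T\|_2&\le C\tau^{2\gamma}\Lambda\sqrt J+C\tau^{-\kappa/5}T^H\\
&\le C\tau^{\eta+3\gamma}\big(\sqrt T+T^HJ^{1/2-H}\big)+C\tau^{-\kappa/5}T^H\le CT^{H-\delta}.
\end{align*}
In the last step we used $J^{1/2-H}\le C\tau^{-2\delta}$ and $\eta+3\gamma\le\delta/10$. This is \eqref{main}.

The bound \eqref{main} determines $\mu$ uniquely, so $\mu$ does not depend on $\tau_*$. Letting $\tau_*\to\infty$ in Proposition~\ref{mob} shows that $\mu/\eps\to1$ as $\lambda\to0$.

To prove \eqref{fclt}, consider the multiples of $n^{1-\delta}$ in $[0,n]$. By \eqref{main}, the maximum of $|W_t-\mu O_t|$ over these times has $L^2$-norm at most $Cn^{H-\delta/2}$. Next, consider all walks started at these times from sites in $[-n^2,n^2]$. By Proposition~\ref{apriori}, their largest displacement within time $n^{1-\delta}$ has $L^q$-norm at most
\[
n^{4/q}b(n^{1-\delta})\le2n^{H-\delta H+\eta+4/q}=o(n^H).
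\]
Since $\cN_n\le n^2$ with probability tending to $1$, this controls $W$ between consecutive times. The oscillations of $O$ between these times are $o(n^H)$ in probability, by \eqref{occ}. Thus $n^{-H}\sup_{t\le n}|W_t-\mu O_t|\to0$ in probability, and \eqref{fclt} follows from \eqref{occ}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:pf2}

Here constants may depend on $a$ and $\nu$. Let $x:=\lceil uT^{1/a}\rceil$, where $u>0$ is small, and put
\[
\Delta:=\int_0^T(\xi_t(x)-\xi_t(0))\,dt.
\]
Then
\[
\EE\Delta^2=4\int_0^T(T-t)(p_t(0)-p_t(x))\,dt.
\]
The integrand is nonnegative. By the stable local limit theorem, $p_t(0)-p_t(x)\ge c/x$ for $t\in[x^a,2x^a]$ and $x$ large. Hence
\[
\|\Delta\|_2\ge c\sqrt{Tx^{a-1}}\ge cu^{(a-1)/2}T^H.
\]

Let $R_0:=W_T-\mu O_T$. Let $R_x$ be its translate by $x$, formed from the displacement of the walk started at $x$ and the occupation time of $x$. By (W1), the two walks stay ordered, so
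\[
x+\mu\Delta+R_x-R_0\ge0.
\]
The negative part of $\mu\Delta$ is therefore at most $x+|R_x|+|R_0|$. The law of $\Delta$ is symmetric, and $R_x$ has the same law as $R_0$. Consequently,
\[
2\|R_0\|_2\ge\frac{|\mu|}{\sqrt2}\|\Delta\|_2-x\ge c|\mu|u^{(a-1)/2}T^H-uT^{1/a}-1.
\]
For $a\ge\frac32$ we have $1/a\le H$. Since $(a-1)/2<1$, the claim follows by fixing $u$ small enough. \qed

\section{Open examples}\label{sec:open}

\noindent\textbf{1. Strong coupling.} The smallness of $\lambda$ was used only on the initial scales, in Propositions~\ref{apriori} and~\ref{mob}. We expect Theorem~\ref{thm1} to hold for all $\alpha>\beta$ and $\nu>0$, but we have not proved this.

\medskip\noindent\textbf{2. Shorter range.} The proof of Theorem~\ref{thm2} also applies to nearest-neighbor exclusion, with $a=2$, $H=\frac34$ and the local central limit theorem. In that case, as for $\frac32\le a<2$, the walk cannot be a nonzero multiple of the occupation time to leading order in $L^2$. Our results do not identify its order of fluctuations there.

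\end{document}
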